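\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ud}{u^\dagger}
\newcommand{\ua}{u^{\alpha,\delta}}

\title{A Short Proof of Convergence Rates for\\ Tikhonov Regularization in Besov Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lorenz and Trede that Tikhonov regularization with a suitable Besov penalty converges at the rate $\bigO(\sqrt\delta)$ in a Sobolev norm. The proof needs no Bregman distance, no strong convexity estimate and no preliminary bound on the minimizers. It also gives more: the rate is $\bigO(\delta^{1/p})$ in the norm of the penalty, where $p\in(1,2]$ is the exponent of the penalty.
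\end{abstract}

\section{Introduction}

For inverse problems in Banach spaces, convergence rates are usually proved first for a Bregman distance and then translated into a norm, see e.g.~\cite{BO,HKPS}. Lorenz and Trede~\cite{LT} did this in the scale of Besov spaces. Later results on Besov penalties can be found in~\cite{WSH,Miller}.

The setting of~\cite{LT} is as follows. A bounded linear operator $F:\B_D\to L_2$ acts on a Besov space $\B_D$, and the solution $\ud\in\B_D$ of
\[
  F\ud=v
\]
is to be recovered from data with $\norm{v-v^\delta}\le\delta$. It is approximated by a minimizer $\ua\in\B_D$ of
\begin{equation}\label{eq:tikhonov}
  T_\alpha(u)=\norm{Fu-v^\delta}^2+\alpha\norm{u}_{\B_R}^{p_R},\qquad\alpha>0,
\end{equation}
where the penalty is infinite outside the Besov space $\B_R$. Two more Besov spaces enter through the assumptions $\rg F^*=\B_G$ and $\ud\in\B_S$. The main result~\cite[theorem~3.2]{LT} specifies $\B_R$ and $\sigma$ such that $\alpha\asymp\delta$ implies
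\[
  \norm{\ua-\ud}_{H^\sigma}=\bigO(\sqrt\delta).
\]

The shortest routes to this theorem that we know pass through the $\ell^p$ results of Lorenz~\cite[theorem~3.1 and remark~3.5]{Lorenz} or of Grasmair, Haltmeier and Scherzer~\cite[propositions~8 and~11, lemma~10]{GHS}. As in the original proof, one checks that $\ud\in\B_R$ and that the gradient of the penalty at $\ud$ lies in $\rg F^*$, and then bounds the Taylor remainder of the penalty from below by a square. For $p_R<2$ such a bound holds only locally. Hence one needs both a second order inequality for $|t|^{p_R}$ and a separate argument that the minimizers converge or stay bounded.

We avoid both steps. Membership in $\B_G$ depends only on the moduli of the wavelet coefficients, so we may give the source element the signs of the \emph{error} instead of the signs of $\ud$. The first order term is then controlled with absolute values inside the sum. After this, a crude inequality valid for all real numbers is enough. It is homogeneous of degree $p_R$ and therefore yields the rate $\bigO(\delta^{1/p_R})$.

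Several ingredients have precedents. Bounding the error by the difference of the penalties plus a sum of moduli of error coefficients is the method of Burger, Flemming and Hofmann~\cite[lemma~5.1]{BFH} for $\ell^1$ penalties; see also~\cite{FHV} for the use of sign patterns in that case. Our argument is a counterpart for exponents above one. The final completion of a square is standard, and we use it in the form given in~\cite{Lorenz}. The exponent $1/p_R$ is not new either. It appears in~\cite{GHS} for sparse solutions and in~\cite{Grasmair} under a range type condition. Miller~\cite[section~2.2]{Miller} obtains it in the penalty norm for Besov penalties when $\norm{F\,\cdot\,}$ is equivalent to a weighted $\ell^2$ norm, as a limiting case of a theory based on image space approximation rates and interpolation. Our contribution is the direct proof.

The paper is arranged as follows.
\begin{enumerate}[i)]
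  \item Section~\ref{sec:notation} fixes the norms and writes the assumption on $F^*$ as an inequality.
  \item Section~\ref{sec:rates} contains the theorem and its proof.
  \item Section~\ref{sec:weak} deduces the results of~\cite{LT} on weakened source conditions.
  \item Section~\ref{sec:examples} shows that the exponent is sharp and revisits an example from~\cite{LT}.
\end{enumerate}

\section{Notation and Preliminaries on Besov Spaces}\label{sec:notation}

For $X\in\{D,R,S,G\}$ let $\B_X=B^{s_X}_{p_X,p_X}$ be a real Besov space on a domain in $\R^d$, with $s_X\in\R$, $0<p_X<\infty$ and $p_D>1$. As in~\cite{LT}, all Besov and Sobolev spaces carry their wavelet (quasi-)norms, also in~\eqref{eq:tikhonov}. Thus we fix a sufficiently regular orthonormal wavelet basis $\{\psi_\lambda\}_{\lambda\in\Lambda}$ with levels $|\lambda|\ge0$, write $u_\lambda=\ip{u}{\psi_\lambda}$, and identify $\B_X$ with the space of all coefficient sequences for which
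\begin{equation}\label{eq:norm}
  \norm{u}_{\B_X}^{p_X}=\sum_{\lambda}\big(2^{\sigma_X|\lambda|}|u_\lambda|\big)^{p_X}<\infty,
  \qquad \sigma_X:=s_X+d\Big(\frac12-\frac1{p_X}\Big),
\end{equation}
see~\cite{Cohen}. In particular, $\norm{u}_{H^\sigma}$ is the $\ell^2$ norm of $(2^{\sigma|\lambda|}u_\lambda)_\lambda$. The pairing of $g\in\B_D^*$ with $u\in\B_D$ is $\ip gu=\sum_\lambda g_\lambda u_\lambda$. Norms without subscript are $L_2$ norms, and inclusions between Besov spaces are understood to be continuous. The only embedding result we need is
\begin{equation}\label{eq:lp}
  \norm{x}_{\ell^q}\le\norm{x}_{\ell^p}\qquad\text{for }0<p\le q.
\end{equation}

Throughout we assume
\begin{equation}\label{eq:range}
  \B_G\subset\rg F^*\subset\B_D^*,
\end{equation}
which is weaker than the assumption $\rg F^*=\B_G$ of~\cite{LT}. As is well known, a range inclusion of this kind amounts to an inequality.

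\begin{proposition}\label{prop:range}
  There is a constant $C$ such that
  \[
    |\ip gh|\le C\norm{g}_{\B_G}\norm{Fh}\qquad\text{for all }g\in\B_G,\ h\in\B_D.
  \]
\end{proposition}

\begin{proof}
  The functionals $\ip{\cdot}{h}$ with $\norm{Fh}\le1$ are continuous on $\B_G$, and at each point $g=F^*w$ they are bounded by $\norm w$. By the uniform boundedness principle\footnote{A pointwise bounded family of continuous linear functionals on a Banach space is bounded in norm. The same holds on $\ell^p$ for $0<p<1$, see~\cite[theorem~2.6]{Rudin}.} their norms are at most some $C$. For general $h$, apply this to $h/t$ and let $t\downarrow\norm{Fh}$.
\end{proof}

\section{Convergence Rates and Convergence}\label{sec:rates}

The following theorem contains~\cite[theorem~3.2]{LT}, which asserts the $\bigO(\sqrt\delta)$ bound in~\eqref{eq:rate}.

\begin{theorem}\label{thm:main}
  Let $\ud\in\B_S\cap\B_D$ and
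  \begin{equation}\label{eq:parameters}
    p_R=\frac{p_S+p_G}{p_G},\qquad s_R\le\frac{p_Ss_S-p_Gs_G}{p_S+p_G}.
  \end{equation}
  Put $K=\frac12(p_R+1)\,C\,\norm{\ud}_{\B_S}^{p_R-1}$, with $C$ from proposition~\ref{prop:range}. Then for all $\alpha,\delta>0$ every minimizer $\ua$ of $T_\alpha$ satisfies
  \begin{equation}\label{eq:estimate}
    \norm{\ua-\ud}_{\B_R}\le2\Big(\frac{(\delta+K\alpha)^2}{\alpha}\Big)^{1/p_R}.
  \end{equation}
  If $p_S\le p_G$ and $\alpha\asymp\delta$, then with $\sigma=s_R+d(\frac12-\frac1{p_R})$ we have, as $\delta\to0$,
  \begin{equation}\label{eq:rate}
    \norm{\ua-\ud}_{H^\sigma}=\bigO(\delta^{1/p_R})=\bigO(\sqrt\delta).
  \end{equation}
\end{theorem}

\begin{remark}
  Multiply the inequality in~\eqref{eq:parameters} by $p_S+p_G=p_Gp_R$ and add $d(p_S-p_G)/2$ to both sides. This gives $p_Gp_R\sigma_R\le p_S\sigma_S-p_G\sigma_G$. Hence, in the notation of~\eqref{eq:norm}, condition~\eqref{eq:parameters} reads
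  \begin{equation}\label{eq:exponents}
    p_G(p_R-1)=p_S,\qquad p_G(\sigma_G+p_R\sigma_R)\le p_S\sigma_S.
  \end{equation}
\end{remark}

We use one inequality for real numbers. It is of the type familiar from the Brezis--Lieb lemma~\cite{BL}.

\begin{proposition}\label{prop:scalar}
  For $r>1$ and $a,b\in\R$,
  \[
    |b/2|^r+|a|^r\le|a+b|^r+(r+1)|a|^{r-1}|b|.
  \]
\end{proposition}

\begin{proof}
  Let $m=|a|^{r-1}|b|$. If $|b|>2|a|$, then $|b/2|^r\le|a+b|^r$ and $|a|^r\le m$. Otherwise $|b/2|^r\le m$, and $|a|^r\le|a+b|^r+rm$ because $|t|^r$ lies above its tangent at $a$. In either case, add the two inequalities.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
  Write $r=p_R$. Given $h\in\B_D$, define $g$ by
  \[
    g_\lambda=2^{r\sigma_R|\lambda|}\,|\ud_\lambda|^{r-1}\sign(h_\lambda).
  \]
  By~\eqref{eq:exponents}, the sum $\norm{g}_{\B_G}^{p_G}$ is termwise at most $\norm{\ud}_{\B_S}^{p_S}$. So $\norm{g}_{\B_G}\le\norm{\ud}_{\B_S}^{r-1}$, and proposition~\ref{prop:range} gives
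  \begin{equation}\label{eq:key}
    N(h):=(r+1)\sum_\lambda2^{r\sigma_R|\lambda|}|\ud_\lambda|^{r-1}|h_\lambda|
    =(r+1)\ip gh\le2K\norm{Fh}.
  \end{equation}
  The choice $h=\ud$ shows that $\ud\in\B_R$, and hence $T_\alpha(\ua)\le T_\alpha(\ud)<\infty$.

  Now take $h=\ua-\ud$. Apply proposition~\ref{prop:scalar} to $a=\ud_\lambda$ and $b=h_\lambda$, and sum with the weights $2^{r\sigma_R|\lambda|}$ to get
  \begin{equation}\label{eq:summed}
    \norm{h/2}_{\B_R}^r\le\norm{\ua}_{\B_R}^r-\norm{\ud}_{\B_R}^r+N(h).
  \end{equation}
  Let $\rho=\norm{F\ua-v^\delta}$, so that $\norm{Fh}\le\rho+\delta$. Inserting $T_\alpha(\ua)\le T_\alpha(\ud)$ and~\eqref{eq:key} into~\eqref{eq:summed} yields
  \[
    \alpha\norm{h/2}_{\B_R}^r\le\delta^2-\rho^2+2K\alpha(\rho+\delta)
    =(\delta+K\alpha)^2-(\rho-K\alpha)^2.
  \]
  This proves~\eqref{eq:estimate}. If $p_S\le p_G$, then $r\le2$. Since $\sigma=\sigma_R$, we have $\norm{h}_{H^\sigma}\le\norm{h}_{\B_R}$ by~\eqref{eq:lp}, and~\eqref{eq:rate} follows.
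\end{proof}

\begin{remark}
  The proof applies to every $u\in\B_D$ with $T_\alpha(u)\le T_\alpha(\ud)$, whether or not $T_\alpha$ attains its infimum. It does not require $\B_R\subset\B_D$.
\end{remark}

\begin{remark}
  In~\cite{LT} the rate depends on a prior convergence result~\cite[theorem~3.1]{LT}. We have not used it, but under the standing assumption~\eqref{eq:range} it also follows from~\eqref{eq:summed}. Suppose only that $r=p_R>1$, $\ud\in\B_R\cap\B_D$ and $\alpha\asymp\delta\to0$. Minimality gives $\rho\to0$ and $\norm{\ua}_{\B_R}^r\le\norm{\ud}_{\B_R}^r+\delta^2/\alpha$. Thus $h=\ua-\ud$ stays bounded in $\B_R$ and $Fh\to0$. Proposition~\ref{prop:range} with $g=\psi_\lambda$ shows that each $h_\lambda\to0$. By H\"older's inequality, the terms of $N(h)$ outside a finite set $\Lambda_0$ contribute at most
  \[
    (r+1)\Big(\sum_{\lambda\notin\Lambda_0}2^{r\sigma_R|\lambda|}|\ud_\lambda|^r\Big)^{1-1/r}\norm{h}_{\B_R},
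  \]
  which is uniformly small for large $\Lambda_0$. Hence $N(h)\to0$, and~\eqref{eq:summed} gives $\ua\to\ud$ in $\B_R$.
\end{remark}

\section{Weaker Source Conditions}\label{sec:weak}

Lorenz and Trede observed that $\sigma$ can be increased by first enlarging the source space. We follow their idea, with~\eqref{eq:lp} as the embedding.

\begin{corollary}\label{cor:weak}
  Let $\ud\in\B_S\subset\B_D$, $p_S\le p\le p_G$ and
  \[
    p_R=\frac{p+p_G}{p_G},\qquad
    s_R\le\frac{ps_S-p_Gs_G}{p+p_G}-\frac{d}{p+p_G}\Big(\frac p{p_S}-1\Big).
  \]
  Then~\eqref{eq:rate} holds for $\alpha\asymp\delta$, with $\sigma=s_R+d(\frac12-\frac1{p_R})$.
\end{corollary}

\begin{proof}
  Let $s=s_S-d/p_S+d/p$. The spaces $B^s_{p,p}$ and $\B_S$ have the same weights in~\eqref{eq:norm}, so $\ud\in B^s_{p,p}$ by~\eqref{eq:lp}. Since $ps=ps_S-d(p/p_S-1)$, theorem~\ref{thm:main} applies with $B^s_{p,p}$ in place of $\B_S$.
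\end{proof}

This contains~\cite[theorem~4.1]{LT}, where in addition $p\le p_D$ is assumed and the bound on $s_R$ is lowered by $\varepsilon(p/p_S-1)$ for some $\varepsilon>0$.

By~\eqref{eq:exponents}, applied to $B^s_{p,p}$, the largest Sobolev index in corollary~\ref{cor:weak} is
\begin{equation}\label{eq:best}
  \widehat\sigma(p)=\sigma_S-\frac{p_G}{p+p_G}\,(\sigma_S+\sigma_G).
\end{equation}
Testing the embeddings $\B_S\subset\B_D$ and $\B_G\subset\B_D^*$ on $\psi_\lambda$ with $|\lambda|\to\infty$ gives $\sigma_S\ge\sigma_D\ge-\sigma_G$. Hence $\widehat\sigma$ is nondecreasing. On the interval considered in~\cite{LT} it is therefore largest at $p=\min\{p_D,p_G\}$, which gives~\cite[corollary~4.2]{LT}.

\section{Examples}\label{sec:examples}

In both examples $\eta>0$, $\B_D=H^{-\eta}$ and $\rg F^*=\B_G=H^\eta$. The bound~\eqref{eq:estimate} is uniform over the unit ball of $\B_S$. The first example shows that the resulting exponent of $\delta$ cannot be raised in general.

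\begin{example}[Sharpness of the exponent]
  Let $Fu=\sum_\lambda2^{-\eta|\lambda|}u_\lambda\psi_\lambda$, $p_S\le2$ and $\sigma_S>-\eta$, and take equality in~\eqref{eq:parameters}. Then $\sigma=\sigma_S-(\sigma_S+\eta)/p_R$ by~\eqref{eq:best}. The two elements $\pm2^{-\sigma_S|\lambda|}\psi_\lambda$ have norm one in $\B_S$, and both are compatible with the data $v^\delta=0$ at the noise level $\delta=2^{-(\sigma_S+\eta)|\lambda|}$. Any reconstruction from these data differs in $H^\sigma$ from one of the two by at least
  \[
    2^{(\sigma-\sigma_S)|\lambda|}=\delta^{1/p_R}.
  \]
  Letting $|\lambda|\to\infty$, we see that no method has worst case error $o(\delta^{1/p_R})$ on the unit ball of $\B_S$.
\end{example}

\begin{example}[A tighter source condition]
  The following two cases are compared in~\cite[counterexample~4.4]{LT}. For $\B_S=H^\eta$, equality in~\eqref{eq:parameters} gives $p_R=2$ and the rate $\bigO(\sqrt\delta)$ in $L_2$. For the smaller space $\B_S=B_{1,1}^{\eta+d/2+3\varepsilon}$ with $0<\varepsilon<\eta/3$ it gives $p_R=3/2$, and~\cite[theorem~3.2]{LT} yields the same rate in the weaker norm of $H^{-\eta/3+\varepsilon}$. By theorem~\ref{thm:main}, the weaker norm comes with a faster rate:
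  \[
    \norm{\ua-\ud}_{H^{-\eta/3+\varepsilon}}=\bigO(\delta^{2/3}).
  \]
\end{example}

\section{Conclusion}

The rate theorem of Lorenz and Trede follows from the range assumption written as an inequality, a case distinction for two real numbers, and one comparison of $T_\alpha(\ua)$ with $T_\alpha(\ud)$. The saving comes from using the hypothesis that $\rg F^*$ contains all of $\B_G$, a space invariant under sign changes of the coefficients. If one knows only that the gradient of the penalty at $\ud$ lies in $\rg F^*$, the present argument does not apply, and one should use the results of~\cite{Lorenz,GHS}.

\end{document}
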